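\documentclass[10pt]{amsart}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\Fscr{{\mathcal F}}
\def\Gscr{{\mathcal G}}
\def\Pscr{{\mathcal P}}
\def\Qscr{{\mathcal Q}}
\def\Ol{{\mathcal O}}
\def\id{\operatorname{id}}
\def\Hom{\operatorname{Hom}}
\def\RHomscr{\operatorname{\mathcal{R}\mathit{Hom}}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\coh{\operatorname{coh}}
\def\Qch{\operatorname{Qch}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Adjoints to a Fourier-Mukai transform from a single pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Rizzardo's formulas for the left and right adjoints of a Fourier-Mukai transform with relatively perfect kernel. Both come from one pairing, by an argument symmetric in its two factors, with no use of biduality, sheafified Grothendieck duality, quasi-projectivity or finite Tor-dimension of the projections. The original statement omits a condition, namely properness of the support of the kernel. We show that this condition is necessary, so that our proof covers every case in which the statement is true.
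\end{abstract}

\maketitle

\section{Introduction}
To build a twist out of a Fourier-Mukai transform, or to test whether the transform is an equivalence, one needs to know its adjoints. For smooth projective varieties these are again Fourier-Mukai transforms, with kernels given by Serre duality. On singular schemes even the kernel of the identity need not be perfect, and one works instead with kernels that are perfect relative to a projection.

Perfect kernels on singular or non-proper schemes are treated in \cite{Logvinenko, AL}, and relatively perfect kernels on projective schemes in \cite{HLS1, HLS2, Ballard}. Rizzardo \cite[Theorem 1.1]{Rizzardo} states formulas for both adjoints over a Noetherian base, assuming either quasi-projectivity or the existence of a compactification of finite Tor-dimension. We prove that theorem in the following sharp form.

\begin{theorem}[Theorems \ref{left}, \ref{right}, \ref{necessary}]\label{main}
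Fix a Noetherian scheme $S$, two separated quasi-compact $S$-schemes $X$ and $Y$ essentially of finite type, and a kernel $\Pscr\in D^b_{\coh}(X\times_S Y)$. Write $\Phi=\Phi^{X\to Y}_{\Pscr}:D_{\Qch}(X)\to D_{\Qch}(Y)$.
\begin{enumerate}
\item Suppose that $\Pscr$ is $\pi_X$-perfect. If $\Supp\Pscr$ is proper over $X$, then $\Phi^{Y\to X}_{\Pscr_L}$ is left adjoint to $\Phi$, where
$$\Pscr_L=\RHomscr_{X\times_S Y}(\Pscr,\pi_X^!\Ol_X).$$
Otherwise $\Phi$ has no left adjoint.
\item Suppose that $\Pscr$ is $\pi_Y$-perfect. If $\Supp\Pscr$ is proper over $Y$, then $\Phi^{Y\to X}_{\Pscr_R}$ is right adjoint to $\Phi$, where
$$\Pscr_R=\RHomscr_{X\times_S Y}(\Pscr,\pi_Y^!\Ol_Y).$$
Otherwise no Fourier-Mukai transform is right adjoint to $\Phi$.
\end{enumerate}
\end{theorem}

The condition on the support is automatic in (1) if $Y$ is proper over $S$, and in (2) if $X$ is. It does not appear in the arXiv version of \cite{Rizzardo}, to which all our references are made; we have not compared the journal version. Without this condition \emph{both parts of the statement given there are false}, already for the structure sheaf of the affine line (Example \ref{counterexample}). Theorem \ref{main} proves that statement in all the cases where it holds, and removes its hypotheses on quasi-projectivity and Tor-dimension.

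The closest earlier argument, and the shortest one we know, is due to Ballard \cite[\S3]{Ballard}. It is the one used in \cite{GLMP}; see \cite{GL} for algebraic spaces. For a morphism $f$ of quasi-compact separated schemes, Ballard considers the complexes $\Pscr$ such that $f_*(\Pscr\otimes-)$ preserves perfect complexes, and obtains the two adjunctions of our Proposition \ref{both}. He proves in turn a formula for moving a tensor factor out of $\RHomscr$, a sheafified duality theorem, the stability of his condition under duality, and biduality; the left adjoint is deduced from these \cite[Lemmas 3.5--3.10]{Ballard}. The proof in \cite{Rizzardo} quotes four results of the same kind.

We need none of the four. The dual $\Qscr$ of $\Pscr$ comes with a pairing $f_*(\Pscr\otimes\Qscr)\to\Ol$, and we show that $f_*(\Pscr\otimes-)$ is left adjoint to $\Qscr\otimes f^*(-)$ as soon as the induced pairings
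$$f_*(\Pscr\otimes E)\otimes f_*(E^\vee\otimes\Qscr)\to\Ol$$
are perfect for all perfect complexes $E$. They are, essentially by the definition of $\Qscr$. This condition is unchanged when $\Pscr$ and $\Qscr$ are exchanged, so the second adjunction needs no further work. There is one compatibility to verify (Lemma \ref{square}), and we write it out in full.

This symmetric argument is our contribution. The condition on $\Pscr$ is Ballard's, and the method of testing on perfect complexes is Neeman's \cite{Neeman96}; see \cite{BDS} for an abstract treatment of the case $\Pscr=\Ol$. The adjunctions are proved in Sections \ref{prelim}--\ref{sec-right}. Section \ref{sec-nonproper} serves only to show that the condition on the support cannot be weakened.

\subsection{Notation and conventions}
All schemes are Noetherian, and $X$, $Y$, $S$ are as in Theorem \ref{main} unless we say otherwise. We write $D_{\Qch}(Z)$ for the derived category of complexes of $\Ol_Z$-modules with quasi-coherent cohomology, and $D^b_{\coh}(Z)$ for its subcategory of complexes with bounded coherent cohomology. The functors $f_*$, $f^*$ and $\otimes$ are derived, and the associativity and unit isomorphisms of $\otimes$ are suppressed. We put $E^\vee=\RHomscr(E,\Ol)$. The support of an object of $D^b_{\coh}(Z)$ is given its reduced scheme structure. Finally, $\pi_X$ and $\pi_Y$ are the two projections of $X\times_S Y$, and $\Phi^{X\to Y}_{\Pscr}=\pi_{Y*}(\Pscr\otimes\pi_X^*(-))$.

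\section{Preliminaries}\label{prelim}

We use the following standard facts. Here $f:Z\to T$ is any morphism of Noetherian schemes.
\begin{enumerate}
\item[(A)] The category $D_{\Qch}(Z)$ is compactly generated, and its compact objects are the perfect complexes \cite[Theorem 3.1.1]{BV}. Hence a triangulated subcategory that contains the perfect complexes and is closed under coproducts is the whole category, and a contravariant cohomological functor taking coproducts to products is representable \cite[Theorems 2.1, 3.1]{Neeman96}.
\item[(B)] The functor $f_*:D_{\Qch}(Z)\to D_{\Qch}(T)$ has finite cohomological dimension, commutes with coproducts and with flat base change, and the projection map $p:f_*M\otimes N\to f_*(M\otimes f^*N)$ is an isomorphism \cite[\S3.9]{Lipman}.
\item[(C)] If $F\in D^b_{\coh}(T)$ and $G\in D_{\Qch}(T)$ is bounded below, then $\RHomscr(F,G)\in D_{\Qch}(T)$. If moreover $f$ is flat, then $f^*\RHomscr(F,G)\cong\RHomscr(f^*F,f^*G)$ \cite[II.3.3, II.5.8]{Hartshorne}.
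\end{enumerate}

\subsection{The twisted inverse image}\label{shriek}
For the rest of this section $f:Z\to T$ is separated and essentially of finite type. By \cite[Theorem 3.6]{Nayak} it factors as
$$Z\xrightarrow{\,j\,}\bar Z\xrightarrow{\,\bar f\,}T,$$
with $j$ a flat monomorphism and $\bar f$ proper. Since $Z\times_{\bar Z}Z=Z$, flat base change gives $j^*j_*\cong\id$. Let $\omega\in D_{\Qch}(\bar Z)$ represent the functor $\Hom_T(\bar f_*(-),\Ol_T)$. It is bounded below \cite[Tag 0A9I]{Stacks}, and $f^!\Ol_T=j^*\omega$ by the definition of $f^!$. This is all that we use about $f^!$.

\subsection{Relative perfect complexes with proper support}
Following \cite{Illusie}, we call $\Pscr\in D^b_{\coh}(Z)$ \emph{$f$-perfect} if, as an object of the derived category of $f^{-1}\Ol_T$-modules, it is locally represented by a bounded complex of flat modules. The next three lemmas are well known in substance; compare \cite[Proposition 4.8]{Illusie} for the second and \cite{ILN} for the third.

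\begin{lemma}\label{coherent}
If $\Pscr\in D^b_{\coh}(Z)$ has support proper over $T$, then $f_*\Pscr$ and $j_*\Pscr$ have bounded coherent cohomology.
\end{lemma}

\begin{proof}
Let $W=\Supp\Pscr$. Filtering the cohomology sheaves by powers of the ideal of $W$, we may assume that $\Pscr$ is a coherent $\Ol_W$-module. The morphism $W\to T$ is proper, and so is $W\to\bar Z$ because $\bar f$ is separated. Higher direct images of coherent sheaves under proper morphisms are coherent, so we are done.
\end{proof}

\begin{lemma}\label{perfect}
If $\Pscr$ is $f$-perfect with support proper over $T$, then $f_*(\Pscr\otimes E)$ is perfect for every perfect complex $E$ on $Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{coherent}, $K=f_*(\Pscr\otimes E)$ lies in $D^b_{\coh}(T)$. As $\Pscr$ is $f$-perfect and $Z$ is quasi-compact, there is an integer $a$ such that $\Pscr\otimes E\otimes f^*N$ has no cohomology below degree $a$, for every quasi-coherent sheaf $N$ on $T$. The same is then true of its direct image $K\otimes N$. So $K$ has finite Tor-dimension, and is therefore perfect.
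\end{proof}

By (A) and (B), for any $\Pscr\in D_{\Qch}(Z)$ there is an object $\Qscr\in D_{\Qch}(Z)$ with
\begin{equation}\label{defQ}
\Hom_Z(M,\Qscr)\cong\Hom_T(f_*(\Pscr\otimes M),\Ol_T),
\end{equation}
naturally in $M\in D_{\Qch}(Z)$.

\begin{lemma}\label{dual}
If $\Pscr\in D^b_{\coh}(Z)$ has support proper over $T$, then $\Qscr\cong\RHomscr(\Pscr,f^!\Ol_T)$.
\end{lemma}

\begin{proof}
For $M\in D_{\Qch}(\bar Z)$, \eqref{defQ} and the projection formula for $j$ give natural isomorphisms
$$\Hom(M,j_*\Qscr)\cong\Hom(\bar f_*j_*(\Pscr\otimes j^*M),\Ol_T)\cong\Hom(j_*\Pscr\otimes M,\omega)\cong\Hom(M,\RHomscr(j_*\Pscr,\omega)).$$
By Lemma \ref{coherent}, (C) applies to $j_*\Pscr$ and $\omega$. Thus $\RHomscr(j_*\Pscr,\omega)$ lies in $D_{\Qch}(\bar Z)$, and it is isomorphic to $j_*\Qscr$ by Yoneda's lemma. Now apply $j^*$, using (C) and $j^*j_*\cong\id$.
\end{proof}

\section{Adjunctions from a pairing}\label{sec-pairing}

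In this section $f:Z\to T$ is any morphism of Noetherian schemes, and all objects lie in $D_{\Qch}$.

A pairing $\beta:U\otimes V\to\Ol$ defines \emph{contraction} maps
$$\Hom(C,V\otimes N)\to\Hom(U\otimes C,N),\qquad v\mapsto(\beta\otimes1_N)\circ(1_U\otimes v).$$
We call $\beta$ \emph{perfect} if $U$ is a perfect complex and the induced map $V\to U^\vee$ is an isomorphism. By the usual duality for perfect complexes, this condition is symmetric in $U$ and $V$, and it makes all contraction maps bijective. Conversely, by Yoneda's lemma, $\beta$ is perfect if $U$ is perfect and contraction is bijective for $N=\Ol$ and all $C$.

Let $\varepsilon:f^*f_*\to\id$ be the counit, and write $w^\sharp=\varepsilon\circ f^*w:f^*C\to M$ for the adjoint of a map $w:C\to f_*M$. The projection map is defined by $p^\sharp=\varepsilon\otimes1$.

Suppose we are given objects $A$, $B$ on $Z$ and a map $\tau:f_*(A\otimes B)\to\Ol_T$. We attach two things to $\tau$. The first is a map, natural in $M$ and $N$,
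$$\theta_{M,N}:\Hom_Z(M,B\otimes f^*N)\to\Hom_T(f_*(A\otimes M),N),$$
which sends $u$ to the composite
$$f_*(A\otimes M)\xrightarrow{f_*(1\otimes u)}f_*(A\otimes B\otimes f^*N)\xrightarrow{p^{-1}}f_*(A\otimes B)\otimes N\xrightarrow{\tau\otimes1}N.$$
The second is, for each perfect pairing $e:E\otimes E'\to\Ol_Z$, the pairing
$$\tau_e:f_*(A\otimes E)\otimes f_*(E'\otimes B)\xrightarrow{\ \gamma\ }f_*(A\otimes B)\xrightarrow{\ \tau\ }\Ol_T,$$
where $\gamma$ is defined by $\gamma^\sharp=(1_A\otimes e\otimes1_B)\circ(\varepsilon\otimes\varepsilon)$.

\begin{lemma}\label{square}
For all $C$ and $N$ on $T$, the map $\theta_{E\otimes f^*C,\,N}$ is bijective if and only if the contraction with $\tau_e$ is bijective for $C$ and $N$.
\end{lemma}

\begin{proof}
Put $U=f_*(A\otimes E)$ and $V=f_*(E'\otimes B)$, and consider the square
$$\xymatrix@C=5em{
\Hom_T(C,V\otimes N)\ar[r]^-{\text{contraction}}\ar[d]_{\cong} & \Hom_T(U\otimes C,N)\\
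\Hom_Z(E\otimes f^*C,B\otimes f^*N)\ar[r]^-{\theta} & \Hom_T(f_*(A\otimes E\otimes f^*C),N).\ar[u]_{\cong}
}$$
The right arrow is composition with $p$. The left arrow sends $v$ first to
$$(p\circ v)^\sharp=(\varepsilon\otimes1)\circ f^*v:f^*C\to E'\otimes B\otimes f^*N,$$
and then to the contraction $u$ of this map with $e$; both steps are bijective. It remains to see that the square commutes. By the definitions of $\theta$ and $\tau_e$, it suffices to show that the two maps
$$f_*(1_A\otimes u)\circ p,\quad p\circ(\gamma\otimes1_N)\circ(1_U\otimes v)\ :\ U\otimes C\to f_*(A\otimes B\otimes f^*N)$$
agree. Their adjoints are $(1_A\otimes u)\circ(\varepsilon\otimes1)$ and $(\gamma^\sharp\otimes1)\circ(1\otimes f^*v)$. Substituting the definitions of $u$ and $\gamma^\sharp$, each of these is the composite
\begin{align*}
f^*U\otimes f^*C&\xrightarrow{1\otimes f^*v}f^*U\otimes f^*V\otimes f^*N\\
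&\xrightarrow{\varepsilon\otimes\varepsilon\otimes1}A\otimes E\otimes E'\otimes B\otimes f^*N\xrightarrow{1\otimes e\otimes1\otimes1}A\otimes B\otimes f^*N.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{both}
Let $\Pscr\in D_{\Qch}(Z)$ be such that $f_*(\Pscr\otimes E)$ is perfect for every perfect $E$, and define $\Qscr$ by \eqref{defQ}. Then
\begin{enumerate}
\item $f_*(\Pscr\otimes-)$ is left adjoint to $\Qscr\otimes f^*(-)$;
\item $f_*(\Qscr\otimes-)$ is left adjoint to $\Pscr\otimes f^*(-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau:f_*(\Pscr\otimes\Qscr)\to\Ol_T$ correspond to $1_{\Qscr}$ under \eqref{defQ}. By naturality the bijection \eqref{defQ} is $u\mapsto\tau\circ f_*(1\otimes u)$, which is the map $\theta_{M,\Ol_T}$ attached to $\tau$. Lemma \ref{square} with $N=\Ol_T$, together with the hypothesis on $\Pscr$, then shows that every $\tau_e$ is a perfect pairing.

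Let $\tau':f_*(\Qscr\otimes\Pscr)\to\Ol_T$ and $e':E'\otimes E\to\Ol_Z$ be obtained from $\tau$ and $e$ by exchanging the factors. The formula for $\gamma^\sharp$ is symmetric, so $\tau'_{e'}$ is $\tau_e$ with the order of all factors reversed. Hence every $\tau'_{e'}$ is perfect too.

Now let $\theta$ be attached to either $\tau$ or $\tau'$, and fix $N$. By Lemma \ref{square} with $C=\Ol_T$, the map $\theta_{M,N}$ is bijective whenever $M$ is perfect. Its source and target are cohomological functors of $M$ that take coproducts to products. So the $M$ for which all the $\theta_{M[i],N}$ are bijective form a triangulated subcategory closed under coproducts, and by (A) this is all of $D_{\Qch}(Z)$. For $\tau$ this proves (1), and for $\tau'$ it proves (2).
\end{proof}

\section{The left adjoint}

\begin{theorem}\label{left}
If $\Pscr\in D^b_{\coh}(X\times_S Y)$ is $\pi_X$-perfect with support proper over $X$, then $\Phi^{Y\to X}_{\Pscr_L}$ is left adjoint to $\Phi^{X\to Y}_{\Pscr}$.
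\end{theorem}

\begin{proof}
The projection $f=\pi_X$ is separated and essentially of finite type. Proposition \ref{both} applies by Lemma \ref{perfect}, and $\Qscr\cong\Pscr_L$ by Lemma \ref{dual}. Part (2) of the proposition gives, naturally in $\Fscr\in D_{\Qch}(Y)$ and $\Gscr\in D_{\Qch}(X)$,
\[\Hom_X(\pi_{X*}(\Pscr_L\otimes\pi_Y^*\Fscr),\Gscr)\cong\Hom_{X\times_S Y}(\pi_Y^*\Fscr,\Pscr\otimes\pi_X^*\Gscr)\cong\Hom_Y(\Fscr,\Phi^{X\to Y}_{\Pscr}(\Gscr)).\qedhere\]
\end{proof}

\section{The right adjoint}\label{sec-right}

\begin{theorem}\label{right}
If $\Pscr\in D^b_{\coh}(X\times_S Y)$ is $\pi_Y$-perfect with support proper over $Y$, then $\Phi^{Y\to X}_{\Pscr_R}$ is right adjoint to $\Phi^{X\to Y}_{\Pscr}$.
\end{theorem}

\begin{proof}
This time take $f=\pi_Y$, so that $\Qscr\cong\Pscr_R$. Part (1) of Proposition \ref{both} gives
\[\Hom_Y(\pi_{Y*}(\Pscr\otimes\pi_X^*\Gscr),\Fscr)\cong\Hom_{X\times_S Y}(\pi_X^*\Gscr,\Pscr_R\otimes\pi_Y^*\Fscr)\cong\Hom_X(\Gscr,\Phi^{Y\to X}_{\Pscr_R}(\Fscr)).\qedhere\]
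\end{proof}

\section{The non-proper case}\label{sec-nonproper}

We finish by showing that the conclusions of Theorems \ref{left} and \ref{right} always fail when the support is not proper.

\begin{example}\label{counterexample}
Let $S=\Spec k$ for a field $k$, and let $\Pscr$ be the structure sheaf. Both of the following cases satisfy the hypotheses of \cite[Theorem 1.1]{Rizzardo}.
\begin{enumerate}
\item Take $X=S$ and $Y=\mathbb A^1_k$. Then $\Phi=-\otimes_k k[t]$. The map $(\prod_{\mathbb N}k)\otimes_k k[t]\to\prod_{\mathbb N}k[t]$ misses $(1,t,t^2,\dots)$. So $\Phi$ does not preserve products, and has no left adjoint.
\item Take $X=\mathbb A^1_k$ and $Y=S$. Then $\Pscr_R\cong\Ol_X[1]$. We have $\Hom(\Phi(\Ol_X),k)=\Hom_k(k[t],k)\neq0$, whereas $\Hom(\Ol_X,\Phi^{Y\to X}_{\Pscr_R}(k))=H^1(\mathbb A^1_k,\Ol)=0$.
\end{enumerate}
The step that fails in \cite{Rizzardo} is the claim, made after (L9) and after (R4), that the direct image of the kernel on a compactification is relatively perfect. That direct image need not have coherent cohomology.
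\end{example}

The general case needs two more standard facts.
\begin{enumerate}
\item[(D)] If a set of perfect complexes on $Z$, closed under shifts, has zero right orthogonal in $D_{\Qch}(Z)$, then the thick subcategory it generates contains all perfect complexes \cite[Theorem 2.1]{Neeman96}.
\item[(E)] For a coherent sheaf $G$ on $Z$ and an integer $m$, there is a map $E\to G$, with $E$ perfect, whose cone has no cohomology above degree $m$ \cite[Theorem 4.1]{LN}.
\end{enumerate}

\begin{lemma}\label{box}
Let $X$ and $Y$ be any $S$-schemes such that $X$, $Y$ and $X\times_S Y$ are Noetherian, and let $\Pscr\in D_{\Qch}(X\times_S Y)$. If $\Phi^{X\to Y}_{\Pscr}$ preserves perfect complexes, so does $\pi_{Y*}(\Pscr\otimes-)$.
\end{lemma}

\begin{proof}
By the projection formula, $\pi_{Y*}(\Pscr\otimes-)$ takes the objects $\pi_X^*E\otimes\pi_Y^*F$, with $E$ and $F$ perfect, to perfect complexes. By (D) it suffices to show that any $M$ right orthogonal to these objects is zero. Varying $F$, we find that $\pi_{Y*}(M\otimes\pi_X^*E^\vee)=0$. Take sections over an affine open $V\subset Y$ and vary $E$: this shows that the direct image on $X$ of $M|_{X\times_S V}$ vanishes. Hence $R\Gamma(U\times_S V,M)=0$ for every affine open $U\subset X$. Those $U\times_S V$ that are affine cover $X\times_S Y$, so $M=0$.
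\end{proof}

The next lemma is a converse to Lemma \ref{perfect}. The use of a graph in its proof is adapted from the characterization of pseudo-coherent complexes in \cite[More on Morphisms]{Stacks}; see \cite{BNP} for related results on kernels with proper support.

\begin{lemma}\label{proper}
Let $f:Z\to T$ be separated and essentially of finite type, and let $\Pscr\in D^b_{\coh}(Z)$. If $f_*(\Pscr\otimes-)$ preserves perfect complexes, then $\Supp\Pscr$ is proper over $T$.
\end{lemma}

\begin{proof}
Factor $f=\bar fj$ as in \S\ref{shriek}, and let $\bar\Pscr=j_*\Pscr$, which is bounded. The functor $\bar f_*(\bar\Pscr\otimes-)\cong f_*(\Pscr\otimes j^*(-))$ preserves perfect complexes.

We first show that $\bar\Pscr$ has coherent cohomology. Let $U\subset\bar Z$ be an affine open mapping into an affine open $T_0\subset T$, and choose a closed immersion $h:U\to T'=\mathbb A^n_{T_0}$ over $T$. Let $f':Z'=\bar Z\times_T T'\to T'$ be the projection, and $\Pscr'$ the pullback of $\bar\Pscr$ to $Z'$. By flat base change $\Phi^{\bar Z\to T'}_{\Pscr'}$ preserves perfect complexes, hence so does $f'_*(\Pscr'\otimes-)$ by Lemma \ref{box}. The graph $i:U\to Z'$ of $h$ is a closed immersion, since $f'i=h$ is one and $f'$ is separated. Apply (E) to $i_*\Ol_U$. As $\Pscr'$ is bounded and $f'_*$ has finite cohomological dimension, each cohomology sheaf of
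$$f'_*(\Pscr'\otimes i_*\Ol_U)\cong h_*(\bar\Pscr|_U)$$
is also a cohomology sheaf of $f'_*(\Pscr'\otimes E)$ for some perfect $E$, and so is coherent. Therefore $\bar\Pscr|_U$ has coherent cohomology.

Thus $W=\Supp\bar\Pscr$ is closed in $\bar Z$, and so it is proper over $T$. Let $z\in\bar Z$ lie outside the image of $j$, and regard its residue field $k(z)$ as a quasi-coherent sheaf on $\bar Z$. Flat base change gives $j^*k(z)=0$, so $\bar\Pscr\otimes k(z)\cong j_*(\Pscr\otimes j^*k(z))=0$, and $z\notin W$ by Nakayama's lemma. Hence $j^{-1}(W)\to W$ is a faithfully flat quasi-compact monomorphism, which is an isomorphism by descent. Finally, $j^{-1}(W)=\Supp\Pscr$ because $j$ is flat and $j^*\bar\Pscr\cong\Pscr$.
\end{proof}

\begin{theorem}\label{necessary}
Let $\Pscr\in D^b_{\coh}(X\times_S Y)$ and $\Phi=\Phi^{X\to Y}_{\Pscr}$.
\begin{enumerate}
\item If $\Phi$ has a left adjoint, then $\Supp\Pscr$ is proper over $X$.
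\item If $\Phi$ has a right adjoint which is a Fourier-Mukai transform, then $\Supp\Pscr$ is proper over $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fourier-Mukai transforms commute with coproducts by (B), so a left adjoint of one preserves compact objects, that is, perfect complexes. In case (2) this applies to $\Phi$ itself, and we conclude by Lemmas \ref{box} and \ref{proper}.

In case (1) it applies to the left adjoint $L$. Let $F$ be perfect on $Y$, and put $K=\Phi^{Y\to X}_{\Pscr}(F^\vee)$. For perfect $E$ on $X$ we have, naturally in $E$,
$$\Hom(E,K)\cong\Hom(\pi_X^*E\otimes\pi_Y^*F,\Pscr)\cong\Hom(F,\Phi(E^\vee))\cong\Hom(LF,E^\vee)\cong\Hom(E,(LF)^\vee).$$
Since $(LF)^\vee$ is perfect, Yoneda's lemma shows that this bijection is induced by a map $(LF)^\vee\to K$, which is an isomorphism by (A). So $\Phi^{Y\to X}_{\Pscr}$ preserves perfect complexes, and we apply Lemmas \ref{box} and \ref{proper} with $X$ and $Y$ exchanged.
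\end{proof}

\end{document}
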